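# The quantitative collapse of concurrent games without representability or integer division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault and Paquet constructed an interpretation-preserving functor from thin concurrent games to weighted relations, under two hypotheses: the arenas are *representable*, and the semiring has *integer division*. We remove both. We give each automorphism of a position a sign, and use virtual characters to split the order of the automorphism group into a negative and a positive factor. This splitting exists even when the group has no corresponding factorisation into subgroups, and it gives every execution of a visible strategy an integer multiplicity. We also exhibit an arena that is not isomorphic to any representable one, and show that visibility cannot be weakened to absence of deadlocks.

## 1. Known results and new results

### What was known

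Let R be a commutative continuous semiring, and let R‑Rel be the weighted relational model of Laird, Manzonetto, McCusker and Pagani [LMMP]. To collapse a concurrent strategy to a matrix over R, one must count its executions up to symmetry.

Clairambault [C] showed how to do this for representable games, correcting an earlier definition of [CCPW]. A configuration x is *canonical* if its automorphism group is the product Aut⁺(x)Aut⁻(x) of its groups of positive and negative automorphisms. A game is *representable* if every complete symmetry class has a canonical member. For a strategy σ from A to B, one counts the *positive witnesses* of canonical x and y:

$$\mathrm{wit}^+_\sigma(x,y)=\{\,s \text{ a } +\text{-covered configuration of }\sigma \;:\; s_A\cong^-_A x,\ s_B\cong^+_B y\,\}.$$

The strongest collapse theorem I know is the following.

> **Theorem** (Clairambault–Paquet [CP, §6]). Suppose R has *integer division*: nr = nr′ implies r = r′ for all integers n ≥ 1. On *representable* arenas, summing valuations over positive witnesses defines a relative Seely ∼‑functor to R‑Rel. It preserves the interpretation of R‑PCF.

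Integer division fails, for example, in the semiring {0, 1, ∞} with 1 + 1 = ∞. Three questions are left open in [CP, §4.2.2 and §6.2.1]:

- Is integer division needed?
- Is every arena representable?
- Is the number of positive witnesses independent of the canonical representatives chosen?

Clairambault and Forest [CF] later obtained counting formulas for thin spans of groupoids, with weights in ℕ∪{∞}, again in terms of polarised symmetry groups. Such groups also appear, for simple types, in Tsukada, Asada and Ong [TAO]. The functors of [COP] and [PW] send strategies to profunctors, keeping the symmetries instead of counting them. To my knowledge, no later work removes either hypothesis from the functor above.

### What is new

Write R‑Strat for the ∼‑category of visible, exhaustive R‑strategies of [CP], taken over **all** arenas. Write W(A) for the set of complete symmetry classes of A.

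We attach two positive integers n⁻(x) and n⁺(x) to each configuration x of an arena. They depend only on the class of x and involve no choices. For a +‑covered configuration s of σ : A ⊢ B, and for a ∈ W(A), b ∈ W(B), put

$$w(s)=\frac{n^+(s_A)\,n^-(s_B)}{|\mathrm{Aut}(s)|},\qquad (\textstyle\int\sigma)_{a,b}=\displaystyle\sum_{[s]\,:\ s_A\in a,\ s_B\in b} w(s)\,V_\sigma(s).\tag{1}$$

Here V_σ is the valuation, and the sum ranges over symmetry classes of +‑covered configurations.

**Theorem A.** Let R be any commutative continuous semiring.

1. If σ is visible, every w(s) is a positive integer. Hence (1) makes sense in R.
2. With ∫A = W(A), formula (1) defines a relative Seely ∼‑functor ∫ : R‑Strat → R‑Rel on all arenas. It is continuous on hom-sets and preserves the interpretation of R‑PCF.
3. If x ∈ a and y ∈ b are canonical, then (∫σ)\_{a,b} is the sum of V_σ(s) over s ∈ wit⁺_σ(x,y). So ∫ extends the functor of [CP].

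**Theorem B.**

1. In every game, the number of positive witnesses is independent of the choice of canonical representatives.
2. There is a non-representable arena with six moves. There is an arena with ten moves that is not isomorphic, through visible exhaustive strategies, to any representable arena.

These theorems answer the three questions. Theorem B(2) also shows that Theorem A cannot be obtained by transporting the old functor along isomorphisms. Proposition 12 shows that integer multiplicities need not exist without visibility.

The arenas of PCF types are representable, so for PCF terms the gain is the arbitrary semiring. That is the easier half of the result. The main work is to define n^± on arbitrary arenas so that the weights are both integral and compatible with the connectives.

## 2. Setting and cited facts

We use the definitions of [CP, §3 and §6.1], with representability omitted. The construction of R‑Strat there uses neither representability nor integer division. We fix two conventions. A strict arena is the & of its well-opened components. Valuations send ∅ to 1, so scalars act on nonempty configurations only.

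### Games and strategies

A game has a groupoid of symmetries between its finite configurations, with positive and negative subgroupoids. All three are closed under restriction. They satisfy:

- *Orthogonality:* a symmetry that is both positive and negative is an identity.
- *±‑receptivity:* a symmetry extending a negative one by negative events is negative, and dually.

An *arena* is a game whose order is a forest with negative roots and alternating polarities. A configuration is *complete* if its payoff is 0.

A strategy σ : A ⊢ B displays each configuration s bijectively onto a configuration ∂s = s_A ∥ s_B of A^⊥ ∥ B. So Aut(s) embeds in Aut(s_A) × Aut(s_B). The causal order on s contains the order of the game, and its minimal events are negative. We use three further axioms.

- *Courtesy:* an immediate causal predecessor of a negative event is its parent in the game.
- *Thinness:* a symmetry of σ extends uniquely along a positive extension of its domain.
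- *Visibility:* a chain of immediate causal links starting at a minimal event contains the parent of each of its non-root members.

Let 𝒢(σ) be the groupoid of *+‑covered* configurations, meaning those whose maximal events are positive.

Strategies σ : A ⊢ B and τ : B ⊢ C *do not deadlock* if, for all configurations s, t and all θ : s_B ≅ t_B, the two causal orders glued along θ are acyclic. Visible strategies between arenas do not deadlock ([CC]; [CP, §4.1.1]).

### Cited facts

None of the following uses representability.

**(F1)** [CCW, Lemmas 3.19, 3.28, B.4]. Every symmetry of a game factors uniquely as θ⁺θ⁻, with θ⁺ positive and θ⁻ negative. A symmetry of a strategy whose display is positive is an identity. If θ⁻ is a negative symmetry with domain ∂s, there are φ : s ≅ s′ and a positive θ⁺ with ∂φ = θ⁺θ⁻.

**(F2)** [CC; CP, §3.4]. If σ and τ do not deadlock, 𝒢(τ⊙σ) is the groupoid of pairs (s,t) ∈ 𝒢(σ) × 𝒢(τ) with s_B = t_B. Its symmetries are the pairs (φ,ψ) with φ_B = ψ_B. The pair (s,t) has display s_A ∥ t_C and valuation V_σ(s)V_τ(t). If both strategies are exhaustive and s_A, t_C are complete, then s_B is complete [CP, §4.1.1].

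**(F3)** [CCW, Lemma 3.23; CP, §4.1.2]. Suppose σ and τ do not deadlock. For s ∈ 𝒢(σ), t ∈ 𝒢(τ) and θ : s_B ≅ t_B, there are φ : s ≅ s′ and ψ : t ≅ t′ with s′_B = t′_B and θ = ψ_B⁻¹φ_B.

The descriptions of the other constructions, from [CP, §3.6–3.7], are recalled where they are used.

## 3. Splitting the order of a signed group

A *signed group* is a finite group G with a function sgn : G → {−, 0, +} such that:

- sgn vanishes exactly at the identity;
- sgn is invariant under conjugation, and under g ↦ gᵏ for k prime to |G|.

A *virtual character* χ is an integer combination of irreducible complex characters. Its *degree* is χ(1).

**Definition 1.** For ε ∈ {−,+}, let n^ε(G) be the least positive degree of a virtual character that vanishes on all elements of sign ε.

The regular character shows that this number exists. The next lemma is an instance of the standard duality for unimodular lattices.

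**Lemma 2.** n⁻(G) n⁺(G) = |G|.

*Proof.* Let N and P be the sets of elements of sign − and +. Let L be the ring of virtual characters, with the usual inner product. The irreducible characters form an orthonormal ℤ‑basis of L.

The indicator function 1_P lies in the ring ℚL. Indeed, Galois automorphisms act on character values through the power maps prime to |G|, and these maps permute P. So the inner product of 1_P with each irreducible character is rational.

Let M = {χ ∈ L : χ vanishes on N}. The degrees of members of M form the ideal n⁻ℤ. The quotient L/M is torsion-free, so M is a direct summand of L. The homomorphism χ ↦ χ(1)/n⁻ from M to ℤ therefore extends to L. Hence there is ψ ∈ L with

$$\langle\chi,\psi\rangle=\chi(1)/n^-$$

for all χ ∈ M. After clearing denominators, the same holds for every χ ∈ ℚL that vanishes on N.

Taking χ = 1_P·ψ gives Σ_{g∈P} |ψ(g)|² = 0, so ψ vanishes on P. Taking χ to be the regular character gives ψ(1) = |G|/n⁻. Thus n⁻n⁺ ≤ |G|.

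Conversely, let χ⁻ and χ⁺ attain n⁻ and n⁺. Their supports meet only at the identity. So the integer ⟨χ⁻,χ⁺⟩ equals n⁻n⁺/|G|, and n⁻n⁺ ≥ |G|. ∎

**Corollary 3.** For each ε, let χ^ε be a virtual character of positive degree that vanishes on the elements of sign ε. If χ⁻(1)χ⁺(1) = |G|, then n^ε(G) = χ^ε(1) for both ε.

*Proof.* We have n^ε ≤ χ^ε(1) for both ε, and the two products agree. ∎

**Lemma 4.** All groups below are signed.

1. Let G = G₁ × G₂, and suppose sgn(g₁,g₂) ∈ {sgn g₁, sgn g₂} for all g₁, g₂. Then n^ε(G) = n^ε(G₁)n^ε(G₂).
2. Let G = H ≀ S_k, and suppose that for every γ = (π; h₁,…,h_k):
   - if sgn γ = +, then π(i) = i and sgn h_i = + for some i;
   - if sgn γ = − and π = 1, then sgn h_i = − for some i.

   Then n⁺(G) = n⁺(H)ᵏ and n⁻(G) = k!·n⁻(H)ᵏ.

*Proof.* (1) Apply Corollary 3 to the external products of virtual characters attaining n^ε(G₁) and n^ε(G₂).

(2) Let χ^ε attain n^ε(H). Induce χ⁻ ⊠ ⋯ ⊠ χ⁻ from Hᵏ to G. The result is k!∏χ⁻(h_i) when π = 1, and zero otherwise. So it vanishes on the elements of sign −, and its degree is k!·n⁻(H)ᵏ.

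For the other sign we use tensor induction of virtual characters (see [GI]). For a class function χ on H, set

$$T\chi(\gamma)=\prod_{c\text{ a cycle of }\pi}\chi(h_c),$$

where h_c is the product of the h_i around c. If χ is the character of a representation U, then Tχ is the character of U^{⊗k}.

Write χ = Σ m_jχ_j in the irreducible basis. The inner product of Tχ with a fixed irreducible character of G is a polynomial in the m_j. It takes integer values at all nonnegative integer points. Expanding in binomial coefficients shows that it takes integer values at all integer points. So Tχ⁺ is a virtual character.

By hypothesis Tχ⁺ vanishes on the elements of sign +, and its degree is n⁺(H)ᵏ. The two degrees multiply to k!|H|ᵏ = |G|, so Corollary 3 applies. ∎

## 4. The sign of a symmetry

### Definition

Let g be a polarity-preserving automorphism of a finite forest whose events have polarities. Define the *value* v(e) ∈ {−, 0, +} of each event, starting from the leaves.

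- If g moves e, then v(e) is the polarity of e.
- If g fixes e and e has polarity ε, then v(e) = ε if some child has value ε. Failing that, v(e) = −ε if some child has value −ε. Otherwise v(e) = 0.

These are the rules for combining payoffs under ⅋ and ⊗, due to Melliès [M] and used in [CP, §3.2]. Here we apply them to the fixed points of an automorphism. Two consequences are immediate:

- v(e) = 0 exactly when g fixes e and all its descendants;
- a fixed event of nonzero value has a child of the same value.

Now let x be a configuration of an arena and let g ∈ Aut(x). Adjoin a fixed positive event ⋆ as the parent of all roots of x, and set

$$\operatorname{sgn} g=v(\star).$$

The sign depends only on the set of fixed events, is invariant under isomorphisms of forests, and vanishes only at the identity. So Aut(x) is a signed group. We define

$$n^\varepsilon(x)=n^\varepsilon(\mathrm{Aut}(x)).$$

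These numbers depend only on the class of x. By Lemma 2,

$$n^-(x)\,n^+(x)=|\mathrm{Aut}(x)|.\tag{2}$$

For a finite multiset μ, write μ! for the product of the factorials of its multiplicities.

**Lemma 5.** The numbers n^ε are unchanged by the inclusion of a component into A & B. Moreover:

1. In A ⊗ B, n^ε(x ∥ y) = n^ε(x) n^ε(y).
2. In A ⊸ B, with B strict and y nonempty, n^ε(x ⊸ y) = n^{−ε}(x) n^ε(y).
3. If a configuration x of !A has nonempty components x_i, whose classes form the multiset μ, then n⁺(x) = ∏ n⁺(x_i) and n⁻(x) = μ! ∏ n⁻(x_i).

*Proof.* For &, the forest and the group are unchanged.

(1) The group is Aut(x) × Aut(y). The sign of (g,h) is + if either sign is +. Otherwise it is − if either sign is −, and otherwise 0. Apply Lemma 4(1).

(2) The group is again Aut(x) × Aut(y). The forest is obtained by attaching x, with polarities reversed, to the unique root of y. Reversing polarities negates all values. The root is fixed and negative, and its value is sgn(g,h). So sgn(g,h) is − if one of −sgn g and sgn h is −. Otherwise it is + if one of them is +, and otherwise 0. Apply Lemma 4(1), with the signs on Aut(x) reversed.

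(3) Group the components by class and argue as in (1). Up to symmetry, this reduces the claim to k equal components x₁. Then Aut(x) = Aut(x₁) ≀ S_k. If π(i) ≠ i, the roots of copy i are moved and have value −. If π(i) = i, their values are those given by h_i. So both hypotheses of Lemma 4(2) hold. ∎

### The key lemma

**Lemma 6.** Let σ : A ⊢ B be a visible strategy between arenas. Let s be a configuration of σ and let 1 ≠ φ ∈ Aut(s). Then sgn φ_A = + or sgn φ_B = −.

*Proof.* Identify s with its display, and use the polarities of A^⊥ ∥ B. Write ≤ for the causal order of σ. The words *parent*, *child* and *root* refer to the forest of the game.

Adjoin a fixed positive event ⋆ as the parent of the roots of s_B, and as the least element for ≤. The roots of the enlarged forest are ⋆ and the roots of s_A, and they are all positive. Compute the values v for φ.

It suffices to show that some root has value −. If that root is ⋆, then sgn φ_B = −. If it is a root of s_A, then its value for the polarities of A is +, so sgn φ_A = +. Suppose, for a contradiction, that no root has value −.

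A *path* is a chain of immediate causal links starting at ⋆. We have three facts.

- **(a)** The parent of a negative event is its unique immediate causal predecessor. This follows from courtesy.
- **(b)** A path contains the parent of each of its non-root members. This is visibility.
- **(c)** A moved event m whose strict causal predecessors are all fixed is negative. Otherwise, the identity on those predecessors would have two extensions along the positive event m, namely by (m,m) and by (m,φm). This contradicts thinness.

Call e *stable* if φ fixes every e′ ≤ e. Call e *marked* if e is negative, v(e) = −, and φ fixes every e′ < e. By (c), every ≤‑minimal moved event is marked.

Call a path *good* if its last event is marked and no earlier event is. Good paths exist because φ ≠ 1. Since s is finite, we may choose a longest one, ρ.

Let e be the last event of ρ and p the preceding one. Then p is stable, and by (a) it is the parent of e. So p is positive and v(p) ≠ 0.

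*Case v(p) = −.* Then p is not a root. By (b), its parent occurs earlier in ρ. That parent is negative and stable, and it has a child of value −. So it is marked, which contradicts the goodness of ρ.

*Case v(p) = +.* Repeatedly choose a child of value + until a moved event is reached. This gives p = f₀, f₁, …, f_k, each a child of the previous one, all of value +, with f_k moved.

The event f₁ is negative and has value +, so it is fixed. By (a) it is stable. Let j be greatest such that f_j is stable. Then 1 ≤ j < k.

Since f_{j+1} is not stable, there is a ≤‑minimal moved event m ≤ f_{j+1}. Take a path through m ending at f_{j+1}. By (b) it contains f_j, so f_j and m are comparable. As f_j is stable, we obtain

$$f_1\le f_j<m.$$

Now follow ρ as far as p, step to f₁ (an immediate link by (a)), and continue along a saturated chain to m. No event up to p is marked. The event f₁ is not marked, because v(f₁) = +. The event m is marked. Stopping at the first marked event therefore gives a good path longer than ρ, a contradiction. ∎

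**Proof of Theorem A(1).** Let χ attain n⁺(s_A) and let χ′ attain n⁻(s_B). Restrict χ ⊠ χ′ to the subgroup Aut(s) of Aut(s_A) × Aut(s_B). By Lemma 6, the restriction vanishes away from the identity. Its inner product with the trivial character is therefore

$$\frac{n^+(s_A)\,n^-(s_B)}{|\mathrm{Aut}(s)|}=w(s).$$

An inner product of virtual characters is an integer, and this one is positive. ∎

## 5. The functor

### Composition

The next lemma is a groupoid-cardinality computation in the sense of [BD].

**Lemma 7.** Suppose σ : A ⊢ B and τ : B ⊢ C do not deadlock. Let s ∈ 𝒢(σ) and t ∈ 𝒢(τ) satisfy s_B ≅ t_B. Let U(s,t) be the set of classes of those (s′,t′) ∈ 𝒢(τ⊙σ) with s′ ≅ s and t′ ≅ t. Then U(s,t) is finite, and

$$\sum_{[u]\in U(s,t)}\frac1{|\mathrm{Aut}(u)|}=\frac{|\mathrm{Aut}(s_B)|}{|\mathrm{Aut}(s)|\,|\mathrm{Aut}(t)|}.$$

*Proof.* Let X be the set of symmetries s_B ≅ t_B, so |X| = |Aut(s_B)|. Choose one u = (s′,t′) in each class. Map each pair (φ : s ≅ s′, ψ : t ≅ t′) to ψ_B⁻¹φ_B ∈ X.

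A pair (φ,ψ) for u and a pair (φ′,ψ′) for u′ have the same image exactly when (φ′φ⁻¹)_B = (ψ′ψ⁻¹)_B. By (F2), this says that (φ′φ⁻¹, ψ′ψ⁻¹) is a symmetry u ≅ u′.

So the image for u depends only on its class, distinct classes have disjoint images, and the nonempty fibres for u have size |Aut(u)|. The image for u thus has |Aut(s)||Aut(t)|/|Aut(u)| elements. By (F3), these images cover X. ∎

Let σ and τ be visible. Multiply the identity of Lemma 7 by n⁺(s_A)n⁻(t_C), and apply (2) to s_B. This gives a finite identity between natural numbers:

$$\sum_{[u]\in U(s,t)} w(u)=w(s)\,w(t).\tag{3}$$

The valuation is constant on U(s,t), with value V_σ(s)V_τ(t). Multiply (3) by this element of R. Then sum over all pairs of classes with s_A ∈ a, s_B ≅ t_B and t_C ∈ c, where a and c are complete. By (F2) and (F3), the middle class is complete in every term. Hence

$$\textstyle\int(\tau\odot\sigma)_{a,c}=\displaystyle\sum_{b\in W(B)}(\textstyle\int\sigma)_{a,b}\,(\int\tau)_{b,c}.$$

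No cancellation in R has been used.

A positive isomorphism of R‑strategies preserves classes, automorphism groups, valuations and the classes of displays. So ∫ is invariant under the equivalence ≈ on strategies.

### Structural maps and tensor

We identify sets along the bijections of [CP, §3.2]. For strict S and T they are

$$W(A\otimes B)=W(A)\times W(B),\qquad W(A\multimap S)=W(A)\times W(S),$$
$$W(S\,\&\,T)=W(S)+W(T),\qquad W(!S)=\mathcal M_f(W(S)).$$

Also W(1) is a singleton and W(⊤) is empty. For a general arena A, the set W(!A) consists of the finite multisets of *nonempty* complete classes.

We take these bijections as the structural isomorphisms of the functor. The axioms of a relative Seely ∼‑functor [CP, §5.1] then say that ∫ preserves:

- identities, composition, tensor and promotion;
- associators, unitors and the symmetry of ⊗;
- projections, evaluation, dereliction and the Seely isomorphisms.

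**Lemma 8.** The map ∫ preserves identities, tensor and all the structural maps just listed. For strict S, the digging strategy !S ⊢ !!S has coefficient 1 at (μ, [μ₁,…,μ_l]) if μ = μ₁ + ⋯ + μ_l, and 0 otherwise.

*Proof.* Apart from evaluation, each of these strategies is copycat on its target, relabelled on the source side, with valuation 1. Its +‑covered configurations are f(y) ∥ y and its symmetries are f(θ) ∥ θ, where y and θ range over the configurations and symmetries of the target. The relabelling f only regroups or retags components.

By Lemma 5, n⁺ is the product of its values on components, for both ⊗ and !, and it is unchanged by the inclusions into &. Hence n⁺(f(y)) = n⁺(y) in every case. There is one class over each class of y, and by (2) its weight is

$$n^+(y)\,n^-(y)/|\mathrm{Aut}(y)|=1.$$

So the coefficient at (a,b) is 1 if a = f(b), and 0 otherwise. This is the required matrix.

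For evaluation, the nonempty +‑covered configurations are ((x ⊸ y) ∥ x) ∥ y. The symmetries are given by pairs of symmetries on x and y. By Lemma 5 and (2), the weight is

$$\frac{n^-(x)\,n^+(y)\,n^+(x)\cdot n^-(y)}{|\mathrm{Aut}(x)|\,|\mathrm{Aut}(y)|}=1.$$

Finally, 𝒢(σ⊗τ) = 𝒢(σ) × 𝒢(τ), with componentwise display and product valuation. Weights multiply by Lemma 5(1). So ∫(σ⊗τ) = ∫σ ⊗ ∫τ. ∎

### Promotion

**Lemma 9.** Let S and T be strict, and let σ : !S ⊢ T be a morphism of R‑Strat. Then

$$(\textstyle\int\sigma^\dagger)_{\mu,[b_1,\dots,b_k]}=\displaystyle\sum_{\mu_1+\dots+\mu_k=\mu}\ \prod_{i=1}^k(\textstyle\int\sigma)_{\mu_i,b_i}.$$

The right side is the promotion of ∫σ in R‑Rel.

*Proof.* We have σ† = !σ ⊙ dig. An object of 𝒢(!σ) is a finite family (s_i) of nonempty objects of 𝒢(σ), with valuation ∏V_σ(s_i). A symmetry is a bijection of index sets together with symmetries of the components.

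So a class of 𝒢(!σ) is a finite multiset m of nonempty classes of 𝒢(σ), and its automorphism group has order m!∏|Aut(s_i)|. Each (s_i)_T is nonempty, since the minimal events of σ lie in T.

Suppose m lies over ν = [b₁,…,b_k]. Empty components on the source side contribute the factor n⁺(∅) = 1. So Lemma 5(3) gives

$$w(m)=\frac{\nu!}{m!}\prod_i w(s_i).$$

The number ν!/m! is a product of multinomial coefficients. It counts the tuples ([s₁],…,[s_k]) that enumerate m and satisfy (s_i)_T ∈ b_i for each i. Replacing the sum over multisets by the sum over these tuples, and distributing, gives

$$(\textstyle\int !\sigma)_{M,\nu}=\displaystyle\sum_{\substack{(\mu_1,\dots,\mu_k)\\ [\mu_i\,:\,\mu_i\neq\emptyset]=M}}\ \prod_i(\textstyle\int\sigma)_{\mu_i,b_i}$$

for M ∈ W(!!S). Composing with the matrix of digging from Lemma 8 proves the formula. ∎

### Proof of Theorem A(2)

We have shown that ∫ is a relative Seely ∼‑functor.

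For continuity, let σ be the supremum of a directed family (σ_i). Then 𝒢(σ) is the directed union of the full subgroupoids 𝒢(σ_i), with the same displays and valuations. The classes of each σ_i therefore inject into those of σ, with the same weights. Every finite set of classes of σ occurs in some σ_i. Sums in R are suprema of finite sums, so ∫σ = sup ∫σ_i.

A relative Seely ∼‑functor induces a cartesian closed ∼‑functor between the Kleisli categories [CP, §5.1]. This covers the constructions of the λ‑calculus.

The strategies for the constants, the conditional, successor, predecessor, zero test and coin have valuation 1. Their displayed configurations have trivial automorphism groups, so all their weights are 1. Each has exactly one class over every entry where its relational interpretation is 1, and none over the other entries. Scalars are preserved by (1).

The fixpoint combinator is the supremum of approximants built from the bottom strategy by cartesian closed operations. On a strict target the bottom strategy collapses to zero, since its only +‑covered configuration is empty. So the approximants are preserved, and by continuity so is their supremum.

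Induction on terms now shows that ∫⟦M⟧ is the weighted relational interpretation of M. ∎

## 6. Comparison with positive witnesses

**Lemma 10.** Let σ be a strategy on a game D, let s ∈ 𝒢(σ), and let z ≅ ∂s. The number of s′ ≅ s with ∂s′ ≅⁺ z is

$$\frac{|\mathrm{Aut}(z)|}{|\mathrm{Aut}^+(z)|\,|\mathrm{Aut}(s)|}.$$

For canonical z this is proved in [CP, Appendix C.1]. Essentially the same count works in general.

*Proof.* Consider the triples (s′, φ : s ≅ s′, θ⁺ : ∂s′ ≅⁺ z). Send each to the symmetry θ⁺∘∂φ : ∂s ≅ z.

This map is surjective, by the first and third parts of (F1). If two triples have the same image, then ∂(φ′φ⁻¹) is positive. So φ = φ′ by (F1), and the triples coincide.

There are thus |Aut(z)| triples. Each admissible s′ occurs in |Aut(s)||Aut⁺(z)| of them. ∎

**Lemma 11.** In an arena, no element of Aut⁺(x) has sign −, and no element of Aut⁻(x) has sign +. If x is canonical, then n^ε(x) = |Aut^ε(x)|.

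*Proof.* Suppose sgn g = −. Following children of value − from ⋆, we reach a moved negative event e whose ancestors are all fixed. Restrict g to the branch ending at e. This restriction extends an identity by a negative event, so it is a negative symmetry. It is not an identity, so by orthogonality it is not positive. Hence g ∉ Aut⁺(x). The other claim is dual.

The permutation character of Aut(x) on the cosets of Aut⁺(x) is supported on the conjugates of Aut⁺(x). So it vanishes on the elements of sign −. If x is canonical, then |Aut(x)| = |Aut⁺(x)||Aut⁻(x)|, so this character has degree |Aut⁻(x)|. Argue dually and apply Corollary 3. ∎

**Proof of Theorem A(3).** In A ⊢ B, the positive automorphism group of x ∥ y is Aut⁻(x) × Aut⁺(y). By Lemmas 10 and 11, each class [s] over (a,b) contains exactly

$$\frac{|\mathrm{Aut}^+(x)|\,|\mathrm{Aut}^-(y)|}{|\mathrm{Aut}(s)|}=w(s)$$

positive witnesses. They all have the same valuation. ∎

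**Proof of Theorem B(1).** Let z ≅ z′ be canonical configurations of any game. Choose a symmetry z ≅ z′ and factor it as θ⁺θ⁻. By uniqueness of factorisation, the symmetries

$$\alpha\,\theta^+\theta^-\beta\qquad(\alpha\in\mathrm{Aut}^+(z'),\ \beta\in\mathrm{Aut}^-(z))$$

are pairwise distinct. Therefore

$$|\mathrm{Aut}^+(z')|\,|\mathrm{Aut}^-(z)|\le|\mathrm{Aut}(z)|=|\mathrm{Aut}^+(z)|\,|\mathrm{Aut}^-(z)|.$$

Exchanging z and z′ gives |Aut⁺(z)| = |Aut⁺(z′)|. By Lemma 10, the two counts of witnesses agree class by class. This applies to A ⊢ B, since canonicity is preserved by duals and parallel composition. ∎

## 7. Examples

For even k, let E_k be the following conflict-free forest, with payoff identically zero.

- It has negative roots a_i for i ∈ ℤ/2. Each a_i has positive children b_{ij} for j ∈ ℤ/k.
- It has one more negative root c, with positive children d_j for j ∈ ℤ/k.

The group Γ = ℤ/2 × ℤ/k acts on E_k: the element (p,q) adds p to each index i and q to each index j. The symmetries are the restrictions of elements of Γ to configurations. The negative symmetries are the restrictions of the elements (p,0), and the positive ones are the restrictions of the elements (0,q).

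We check that this is an arena. Restrictions of a group of automorphisms always form an isomorphism family. A symmetry that is both positive and negative preserves both indices, so it is an identity.

For −‑receptivity, suppose a restriction of (p,q) extends a negative symmetry by negative events. If its domain contains a positive event, that event was already present, so q = 0. Otherwise the restriction is also a restriction of (p,0).

For +‑receptivity, suppose it extends a positive symmetry by positive events. If its domain contains some a_i, that event was already present, so p = 0. Otherwise the restriction is also a restriction of (0,q).

The same checks apply to the sub-arena F_k on the events a_i and b_{ij}.

### Proof of Theorem B(2)

In F_k, let

$$x=\{a_0,a_1\}\cup\{b_{ij}: j\equiv i \bmod 2\}.$$

Then Aut(x) is cyclic of order k, generated by g = (1,1).

*The six-move arena F₂.* Both members of the class of x have automorphism group {1, g}, and g is neither positive nor negative. So F₂ is not representable.

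By Lemma 10, copycat has two positive witnesses at either member of this class. The definition of [CP] would therefore fail to preserve identities on F₂.

*The ten-move arena F = F₄.* Here g moves both roots, so sgn g = −. The element g² fixes the roots and moves their children, so sgn g² = +.

Suppose σ : F ⊢ B and τ : B ⊢ F are visible, exhaustive and mutually inverse up to ≈. The configuration x ∥ x of copycat corresponds to some (s,t) ∈ 𝒢(τ⊙σ). Put y = s_B. It is complete by (F2).

Each h ∈ Aut(x) corresponds to an automorphism (φ,ψ) of (s,t). Both φ_F and ψ_F are conjugates of h by symmetries, so they have the sign of h. Consider the homomorphism

$$\mathrm{Aut}(x)\to\mathrm{Aut}(y),\qquad h\mapsto\varphi_B=\psi_B.$$

If sgn h = −, then Lemma 6 for σ gives sgn φ_B = −. If sgn h = +, then Lemma 6 for τ gives sgn ψ_B = +. So this homomorphism preserves signs, and in particular it is injective.

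The same argument, applied to y and σ⊙τ, gives t′ ∈ 𝒢(τ) with t′_B ≅ y and an embedding of Aut(y) in Aut(t′_F). By (F3), s and t′ yield an object of 𝒢(τ⊙σ) over the classes of x and t′_F. Since τ⊙σ is equivalent to copycat, t′_F ≅ x.

Hence Aut(y) ≅ ℤ/4, and it has elements of both signs. The same is true of every y′ ≅ y.

The group ℤ/4 is not a product of two proper subgroups. So if y′ were canonical, Aut(y′) would equal Aut⁺(y′) or Aut⁻(y′). Lemma 11 excludes both. Thus B is not representable. ∎

In this example n⁻(x) = n⁺(x) = 2. If λ is a faithful linear character of ℤ/4, these degrees are attained by 1 + λ² and 1 + λ respectively.

### Visibility is needed

Suppose every class has a canonical member. Then Lemmas 7 and 10 show that the numbers of positive witnesses in the classes satisfy (3) for any two strategies that do not deadlock, whether or not they are visible. On general arenas, no integer weights have this property.

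**Proposition 12.** Consider all exhaustive strategies between arenas, visible or not. There is no assignment of natural numbers w to their classes of +‑covered configurations such that:

- w = 1 whenever the source and the target have trivial symmetry;
- (3) holds whenever the two strategies do not deadlock.

*Proof.* In E = E₂, let

$$x=\{a_0,a_1,b_{00},b_{11},c,d_0,d_1\},\qquad x'=(0,1)x.$$

Then Aut(x) is the group Δ = ⟨(1,1)⟩ of order 2. Let O be the arena with two moves o < r, trivial symmetry and zero payoff.

The table defines σ₀, σ₁ : 1 ⊢ E and τ₀, τ₁ : E ⊢ O. Each strategy has the order of the game together with the listed dependencies. Its symmetries are the restrictions of the listed group.

| Strategy | Events | Added dependencies | Group |
|---|---|---|---|
| σ₀ | E | none | ⟨(1,0)⟩ |
| σ₁ | x | a_i < d_i | Δ |
| τ₀ | E, o, r_x, r_{x′} | o < E; x < r_x; x′ < r_{x′} | ⟨(0,1)⟩ |
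| τ₁ | E, o, r_x | o < E; d_i < a_i; x < r_x | Δ |

The events r_x and r_{x′} are displayed as r. In τ₀ they are in conflict, and the group exchanges them. In τ₁ the group fixes r_x. Both groups fix o.

Negativity, receptivity and courtesy are read off the table. Exhaustivity holds because all payoffs are zero. Thinness holds because, in each row, if the generator moves a positive event then it also moves a strict predecessor of that event.

For σ₀ and τ₀, ∼‑receptivity follows from the ±‑receptivity of E. For σ₁ and τ₁, suppose a restriction of δ ∈ Δ is extended by one negative event to a restriction of (p,q).

- In σ₁, if the new domain contains an event with an index j, then the old domain contains that event and some a_i. So (p,q) = δ. Otherwise (p,q) acts on the new domain as (p,p).
- In τ₁, if the new domain contains an event a_i or b_{ij}, then the old domain contains a_i and d_i. So (p,q) = δ. Otherwise (p,q) acts on the new domain as (q,q).

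In each case the extension is a symmetry of the strategy. It is unique because the display is injective on negative events. So all four are strategies.

The pairs (σ₀,τ₀), (σ₁,τ₀) and (σ₀,τ₁) do not deadlock, since in each pair one strategy imposes on E only the order of E.

Let s_i = x ∈ 𝒢(σ_i) and t_i = x ∪ {o, r_x} ∈ 𝒢(τ_i). Their automorphism groups have order 1 for i = 0 and order 2 for i = 1. The composites are strategies on 1 ⊢ O, so their configurations have trivial automorphism groups and weight 1. Lemma 7 and (3) would then give

$$w(s_0)\,w(t_0)=2,\qquad w(s_1)\,w(t_0)=1,\qquad w(s_0)\,w(t_1)=1.$$

These equations have no solution in ℕ. ∎
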